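\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
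\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Moments of Growing Order for Sums of Two Prime Squares]
{Moments of Growing Order of the Number of Representations as Sums of Two Prime Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the $k$-th moment of the number of representations of $n\le x$ as a sum of two prime squares, uniformly for $4\le k\le(\log\log x-O(\log\log\log x))/\log 2$. For factorial moments, $k=3$ is included. The main term is $x(\log x)^{-2k}$ times an explicit polynomial in $\log x$, and the leading term of this polynomial suffices exactly when $k4^k=o(\log x)$. Earlier work of Sabuncu and of Gou gives the order of magnitude for fixed $k\ge4$. Our proof uses the recently established zero-free half-plane for Dirichlet $L$-functions.
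\end{abstract}

\maketitle

\section{Introduction}

With $p$ and $q$ running over primes, put
\[
r_2(n):=\#\{(p,q):p^2+q^2=n\},\qquad R_2(n):=\#\{(p,q):p<q,\ p^2+q^2=n\}.
\]
Writing $R^{\underline k}=R(R-1)\cdots(R-k+1)$, the moments of $r_2$ are governed by the sums
\[
\CS_k:=\sum_{n\le x}R_2(n)^{\underline k},
\]
which count non-diagonal solutions of $p_1^2+q_1^2=\dots=p_k^2+q_k^2\le x$.

The first moment of $r_2$ follows from the Prime Number Theorem. Erd\H{o}s \cite{Erd} showed that diagonal solutions dominate the second moment, and Rieger \cite{Rie} sharpened his estimate to $\CS_2\ll x/\log^3x$. Blomer and Br\"udern \cite{BB} showed that they also dominate the third. Sabuncu \cite[Theorem 1.2]{Sab} treated every fixed $k$. He proved
\[
\CS_k\ll_k x(\log x)^{2^{k-1}-2k-1}\qquad(k\ge5),
\]
and the same bound with an extra factor $(\log\log x)^2$ for $k=2,3$ and $\log\log\log x$ for $k=4$. His matching lower bounds depend on a conjectural extension of the Green--Tao theorem \cite{GT}. Recently Gou \cite{Gou} established this order of magnitude unconditionally for each fixed $k\ge4$.

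We obtain an asymptotic formula, and we allow $k$ to grow with $x$. Let $\chi_4$ be the non-principal character modulo $4$. Set
\[
K:=2^{k-1},\qquad \alpha_p:=\frac12+\frac12\Big(1-\frac4{p-\chi_4(p)}\Big)^k,
\]
and
\begin{equation}\label{Dk}
D_k(s):=\frac{8^k}{2^s}\prod_{p>2}\Big(1-\frac1p\Big)^{-2k}\Big(\alpha_p+\frac{K(1+\chi_4(p))}{p^s-1}\Big).
\end{equation}
This function continues to $\Re s>1/2$ with a pole of order $K$ at $s=1$ (see Section \ref{main}). Hence
\[
xP_k(\log x):=\operatorname*{Res}_{s=1}D_k(s)\frac{x^s}{s}
\]
defines a polynomial $P_k$ of degree $K-1$. Its leading coefficient is
\[
\mathfrak C_k=\frac{8^k(\pi/8)^K}{2(K-1)!}\prod_{p>2}\Big(1-\frac1p\Big)^{K-2k}\Big(1-\frac{\chi_4(p)}p\Big)^{K}\Big(\alpha_p+\frac{K(1+\chi_4(p))}{p-1}\Big)>0.
\]

\begin{theorem}\label{thm}
There is an absolute constant $c>0$ with the following property. If $x$ is large and the integer $k\ge3$ satisfies
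\begin{equation}\label{range}
2^k\le\frac{\log x}{(\log\log x)^{10^4}},
\end{equation}
then, with an absolute implied constant,
\[
\CS_k=\frac{xP_k(\log x)}{(\log x)^{2k}}\bigg(1+O\Big(\Big(\frac{2^k}{\log x}\Big)^{c}\Big)\bigg).
\]
For $k\ge4$, the same formula holds for $2^{-k}\sum_{n\le x}r_2^k(n)$.
\end{theorem}

From this we find the exact point at which the formula for fixed $k$ breaks down.

\begin{corollary}\label{cor}
In the range of Theorem \ref{thm}, uniformly as $x\to\infty$,
\[
\CS_k=\mathfrak C_k\,x(\log x)^{2^{k-1}-2k-1}\exp\bigg(\frac{4^{k-1}(k\log2+O(1))}{\log x}+o(1)\bigg).
\]
In particular, for $k=k(x)$ in this range,
\[
\CS_k\sim\mathfrak C_k\,x(\log x)^{2^{k-1}-2k-1}\quad\text{if and only if}\quad k4^k=o(\log x).
\]
\end{corollary}

\begin{remark}
We have not optimized the exponent $10^4$. The range \eqref{range} stops $O(\log\log\log x)$ values of $k$ short of $2^k\asymp\log x$. At that point the expected main term and the largest contribution of a single integer to it are both $x^{1+o(1)}$, so the problem changes in nature. We also do not treat $k=2$, where the dominant integers have too few representations for our method.
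\end{remark}

\begin{remark}
Several ideas in the proof come from earlier work. Green and Sawhney \cite{GS} controlled bilinear sums over Gaussian integers with prime coordinates by Gowers norms. Averaging over the Gaussian integers of a fixed small norm is the key step in the paper of Green and Peluse \cite{GP} on four squares of primes. Our sieve bound in Section \ref{exc} is a weighted form of the argument in \cite{Sab}.

For large $k$ the dominant integers can have density $\exp(-(\log x)^{1-o(1)})$. Leng's bounds \cite{Len} for the Gowers norms of the primes do not reach so far. We therefore prove the power-saving bound that we need, by degree lowering in the spirit of Peluse and Prendiville \cite{PP}. The one recent result on which our proofs depend is the zero-free half-plane from the preprint \cite{OAI}, stated below as Theorem \ref{qrh}.
\end{remark}

Section \ref{heur} introduces the local factors and Section \ref{prel} collects preliminary estimates. Section \ref{gow} deals with linear forms in primes. In Section \ref{anat} we divide the typical integers into cells. We count prime representations in a cell in Section \ref{count} and deduce a variance bound in Section \ref{var}. The remaining integers are handled in Section \ref{exc}, and the proofs are completed in Section \ref{main}.

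\section{Local Factors and Heuristics for $\CS_k$}\label{heur}

Let $\CM$ be the set of $n$ with $2\|n$ whose odd prime factors are all $1\bmod4$. If $n=p^2+q^2$ with $2<p<q$, then $n\in\CM$. If instead $2=p<q$, then $R_2(n)=1$. So only $n\in\CM$ contribute to $\CS_k$ for $k\ge2$.

Call $a+ib\in\Z[i]$ \emph{primitive} if $\gcd(a,b)=1$, and let $Z(n)$ be the set of primitive Gaussian integers of norm $n$. For $n\in\CM$ we have $\#Z(n)=4\rho(n)$, where $\rho(n):=2^{\omega(n/2)}$. Put
\[
F(a+ib):=\Lambda(|a|)\Lambda(|b|),\qquad A(n):=\frac1{\#Z(n)}\sum_{z\in Z(n)}F(z).
\]
For odd squarefree $d$, let
\[
G_d:=(\Z[i]/d)^\times/(\Z/d)^\times=\prod_{p|d}G_p,\qquad \chi^{(d)}(z):=\Big(\frac{|z|^2}{d}\Big).
\]
The group $G_p$ is cyclic of order $p-\chi_4(p)$, and $\chi^{(p)}$ is its only non-trivial real character. We regard characters of $G_d$ as functions on $\Z[i]$ which vanish at elements not invertible modulo $d$. Define
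\[
b_p:=(1-1/p)^{-2},\qquad\theta_p:=\frac2{p-\chi_4(p)},\qquad F_p(a+ib):=b_p1_{p\nmid ab}.
\]
Let $z\in Z(n)$ with $n\in\CM$. If $p|n$, then $F_p(z)=b_p$, and we set $\sigma_p(n):=b_p$. If $p\nmid n$, then $F_p(z)=0$ exactly when the class of $z$ in $G_p$ is $1$ or $i$. Both of these lie in the kernel of $\chi^{(p)}$. So the mean of $F_p$ over the classes on which $\chi^{(p)}=(\frac np)$ is
\[
\sigma_p(n):=b_p\Big(1-\theta_p\Big(1+\Big(\frac np\Big)\Big)\Big).
\]
The average of $\sigma_p(n)^j$ over the two signs of the Legendre symbol is
\[
m_p(j)=m_p(j,n):=\begin{cases}b_p^j,&p|n,\\ \frac12b_p^j\big(1+(1-2\theta_p)^j\big),&p\nmid n.\end{cases}
\]
Comparing with \eqref{Dk}, we have for $\Re s>1$
\begin{equation}\label{hk}
D_k(s)=\sum_{n\in\CM}\frac{h_k(n)}{n^s},\qquad h_k(n):=(2\rho(n))^k\prod_pm_p(k,n).
\end{equation}

The heuristic behind Theorem \ref{thm} is now as follows. Under the weight $\rho(n)^k$, an integer has about $K\log((\log x)/K)$ prime factors. For $k\ge3$ this makes $\rho(n)$ much larger than $\log^2x$. We then expect a law of large numbers $A(n)\approx\prod_p\sigma_p(n)$. Since $R_2(n)\approx2\rho(n)A(n)/\log^2x$, this suggests $\CS_k\approx(\log x)^{-2k}\sum_{n\le x}h_k(n)$.

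\section{Notation and Preliminary Estimates}\label{prel}

We assume throughout that $x$ is large, that $k\ge3$, and that \eqref{range} holds. Put
\begin{gather*}
L=\log x,\qquad L_2=\log\log x,\qquad\CL=L/K\ge L_2^{10^4},\\
y=\exp(L_2^4),\qquad\eta=1/y,\qquad Y=\exp(\CL^{0.8}),\qquad Q=\exp(K\CL^{0.9}).
\end{gather*}
The letters $c,C$ denote positive constants which may change from line to line. These and all implied constants are absolute unless we say otherwise. We write $e(t)=e^{2\pi it}$, and $\tau$ for the divisor function. From now on $q$ need not be prime.

A quantity is \emph{negligible} if it is $O(L^{-ck^2})$. We have $k\le2L_2$. We also have $\CL^K\ge L^{k^2/8}$, as one sees by considering $K\le\sqrt L$ and $K>\sqrt L$ separately. Hence
\[
\CL^{-cK},\qquad(Ck)^K\CL^{-K/1000},\qquad\eta L^{O(k)}
\]
are negligible. A negligible quantity stays negligible when multiplied by $L_2^{O(k)}$.

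\begin{theorem}[{\cite[Theorem 1.1]{OAI}}]\label{qrh}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with $\Re s>7/8$.
\end{theorem}

We use three standard consequences. The first is
\begin{equation}\label{mu}
\sum_{n\le t}\mu(n)\ll t^{9/10},\qquad\sup_\theta\Big|\sum_{n\le t}\mu(n)e(n\theta)\Big|\ll t^{1-c};
\end{equation}
see Baker and Harman \cite{BH} for the exponential sum. The second is
\begin{equation}\label{littlewood}
\zeta(s)L(s,\chi_4)\ll L_2^{C}\qquad(\Re s\ge1-1/L_2,\ |s-1|\ge1/L_2,\ |\Im s|\le x).
\end{equation}
This follows from Littlewood's argument (compare \cite[Section 13.2]{MV}): for $1\le|\Im s|\le x$, the logarithm of each factor differs by $O(1)$ from its Dirichlet series truncated at $L^C$.

For the third, let $\varpi$ run over the Gaussian integers whose norm is a prime $1\bmod4$. If $\xi$ is a non-trivial character of $G_q$, then
\begin{equation}\label{hecke}
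\sum_{|\varpi|^2\le t}\xi(\varpi)\ll t\exp(-c\sqrt{\log t})\qquad\big(q\le\exp((\log t)^{1/3})\big).
\end{equation}
Indeed, the sum vanishes if $\xi(i)\ne1$. Otherwise $\xi$ is a non-principal Hecke character, and \eqref{hecke} is the classical prime number theorem \cite[Section 5.10]{IK}, provided there is no exceptional zero. Only a real $\xi$ could have one. But then $\xi$ is induced by some $\chi^{(d)}$, whose $L$-function is a product of two Dirichlet $L$-functions, and Theorem \ref{qrh} applies.

Now let
\[
T(t):=\sum_{n\le t,\ n\in\CM}\rho(n)^k,\qquad T:=T(x).
\]
We write $\PP$ and $\E$ for probability and expectation when $n\in\CM\cap[1,x]$ is chosen with probability $\rho(n)^k/T$.

\begin{lemma}\label{Tlem}
We have $T\ge xL^{-1}(\CL/Ck)^K\ge x/L$. Moreover, $T(x/d)\ll L^2T/d$ for all $d\ge1$.
\end{lemma}

\begin{proof}
Consider the squarefree $m$ composed of primes $p\equiv1\bmod4$ with $K^2<p\le e^{\CL/20}$, and give $m$ the mass $(2K)^{\omega(m)}/m$. By Mertens' theorem the total mass is $\prod_p(1+2K/p)\ge(\CL/Ck)^K$. The mean of $\log m$ is at most $2K\sum_p(\log p)/p\le L/6$, so at least half of the mass lies on $m\le x^{1/3}$. Taking $n=2mp'$, with a prime $p'\equiv 1\bmod 4$ in $(x^{1/3},x/2m]$, gives the first claim.

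For the second we may assume $5\le d\le x$. Multiply each $n\le x/d$ by each of the $\gg d/L$ primes $p\le d$ with $p\equiv1\bmod 4$. This does not decrease $\rho$, and each product arises $O(L)$ times.
\end{proof}

\begin{lemma}\label{mult}
Let $\psi\ge0$ be multiplicative, with $\psi(p)\le3$ and $\psi(p^\nu)\le3p^{\nu/4}$. Then
\[
\E\,\psi(n/2)\le(Ck)^K\exp\bigg(2K\sum_{\substack{\log p\le\CL\\p\equiv1\bmod4}}\frac{\psi(p)-1}p\bigg).
\]
\end{lemma}

\begin{proof}
Let $f(m)=(2K)^{\omega(m)}\psi(m)1_{2m\in\CM}$. By \cite[Theorem III.3.5]{Ten} and Rankin's trick,
\[
\sum_{m\le x}f(m)\ll\frac{Kx}L\sum_{m\le x}\frac{f(m)}m\le\frac{Kx}Le^K\sum_m\frac{f(m)}{m^{1+1/\CL}}\le\frac{C^Kx}L\exp\bigg(2K\sum_{\substack{\log p\le\CL\\p\equiv1\bmod4}}\frac{\psi(p)}p\bigg).
\]
Now divide by $T$, and use Lemma \ref{Tlem} and Mertens' theorem.
\end{proof}

\section{Linear Forms in Primes}\label{gow}

The notation of this section is independent of the rest of the paper, and constants may depend on $s$. For $a\ne0$ and $Q\ge1$ put
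\[
\Lambda_Q(a):=-\sum_{d|a,\ d\le Q}\mu(d)\log d.
\]
Our goal is to replace $\Lambda$ by $\Lambda_Q$ at the cost of a power of $1/Q$.

\begin{prop}\label{forms}
Let $s\ge2$ and $X,H\ge3$. Let $\ell_0,\dots,\ell_s$ be pairwise non-proportional linear forms on $\Z^2$, with integer coefficients of size at most $H$. Let $f_0,\dots,f_s$ be supported on $0<|a|\le X$, and suppose that for such $a$ we have $f_0(a)=\Lambda(|a|)-\Lambda_Q(a)$ and $|f_i(a)|\le\tau(|a|)\log X$. Then
\[
\sum_{u\in\Z^2}\prod_{i=0}^sf_i(\ell_i(u))\ll X^2(H\log X)^CQ^{-c}.
\]
\end{prop}

For finitely supported $f:\Z\to\mathbb C$, write $\hat f(\theta)=\sum_nf(n)e(n\theta)$, $f_{m,r}(n)=f(mn+r)$, $\Delta_hf(n)=f(n+h)\overline{f(n)}$ and $\Delta_\bh=\Delta_{h_1}\cdots\Delta_{h_s}$. The Gowers norms are given by
\[
\|f\|_{U^s}^{2^s}=\sum_{n\in\Z,\ \bh\in\Z^s}\Delta_\bh f(n),\qquad\|f\|_{U^s[X]}=X^{-(s+1)/2^s}\|f\|_{U^s}.
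\]
For $s\ge2$ they are norms, and are unchanged on multiplying $f$ by $e(n\theta)$. Detecting a residue class by additive characters therefore gives
\begin{equation}\label{restrict}
\|f_{m,r}\|_{U^s}\le\|f\|_{U^s}.
\end{equation}
We use the Gowers--Cauchy--Schwarz inequality, and also the box inequality
\begin{equation}\label{box}
\Big|\E_\bk\Psi(\bk)\prod_{i=1}^sB_i(\bk)\Big|^{2^s}\le\E_{\bk^0,\bk^1}\prod_{\ep\in\{0,1\}^s}\mathsf C^{|\ep|}\Psi(k_1^{\ep_1},\dots,k_s^{\ep_s}).
\end{equation}
Here the averages are over a finite product set, $|B_i|\le1$, $B_i$ does not depend on $k_i$, and $\mathsf C$ is complex conjugation. For these facts see \cite[Appendix B]{GT}.

\begin{lemma}\label{dual}
Let $s\ge2$ and $1\le m\le X$. Let $f$ be real and supported on $[1,X]$, with $\sum|f|^{2^s}\le B^{2^s}X$. For any finitely supported $g$,
\[
\sum_{n,\bh}g(n)\prod_{\ep\in\{0,1\}^s\setminus\{0\}}f(mn+\ep\cdot\bh)\ll B^{2^s-1}\frac{X^{s+1}}m\|g\|_{U^s[X/m]}.
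\]
\end{lemma}

\begin{proof}
Split the sum according to the residue $\mathbf r$ of $\bh$ modulo $m$. By Gowers--Cauchy--Schwarz, each of the $m^s$ parts is at most $\|g\|_{U^s}\prod_{\ep\ne0}\|f_{m,\ep\cdot\mathbf r}\|_{U^s}$. Each $\ep\cdot\mathbf r$ is uniformly distributed modulo $m$, and
\[
\E_{r\bmod m}\|f_{m,r}\|_{U^s}^{2^s}\ll(X/m)^s\,\E_{r\bmod m}\sum_n|f_{m,r}(n)|^{2^s}\le B^{2^s}(X/m)^{s+1}.
\]
Now apply H\"older's inequality.
\end{proof}

The next lemma is the degree lowering step.

\begin{lemma}\label{lower}
For each $s\ge2$ there are $c,C>0$ with the following property. Let $f:\Z\to[-1,1]$ be supported on $[1,X]$, and put
\[
\CD(n):=X^{-s-1}\sum_{\bh\in\Z^{s+1}}\prod_{\ep\in\{0,1\}^{s+1}\setminus\{0\}}f(n+\ep\cdot\bh).
\]
If $2\le M\le X/2$ and $\|f\|_{U^s[X]}\le M^{-C}$, then for all $|\beta(n)|\le1$,
\[
\sum_{M<m\le2M}\Big|\sum_{n\le X/m}\beta(n)\CD(mn)\Big|\ll XM^{-c}\log X.
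\]
\end{lemma}

\begin{proof}
Let $N=X/M$. We may assume that $\beta$ is supported on $[1,N]$ and that $M$ is large. By Fourier expansion, the condition $n\le X/m$ can be removed at the cost of a factor $\log X$ and a twist of $\beta$ by some $e(n\theta)$. Suppose then that
\[
\sum_{M<m\le2M}\Big|\sum_n\beta(n)\CD(mn)\Big|\ge XM^{-c},
\]
with $c$ sufficiently small. We show that $\|f\|_{U^s[X]}\ge M^{-O(1)}$. Put $\delta=M^{-2^sc}$.

\emph{Finding frequencies.} Fix the last coordinate $h$ of $\bh$, and apply Lemma \ref{dual} to $\Delta_hf$ and $g=\beta f_{m,h}$. This shows that the mean of $\|\beta f_{m,h}\|_{U^s[N]}$ over $m$ and $|h|\le2X$ is $\gg M^{-c}$. By H\"older's inequality, and then Parseval's identity in $u$, where $h=r+mu$,
\[
\delta M^2N^{s+2}\ll\sum_{m,h}\|\beta f_{m,h}\|_{U^s}^{2^s}=\sum_{\bt\in\Z^{s-1}}\int_0^1|\widehat{\Delta_\bt\beta}(-\theta)|^2\Phi(\bt,\theta)\,d\theta.
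\]
Here
\[
\Phi(\bt,\theta):=\sum_{M<m\le2M}\sum_{0\le r<m}|\widehat{\Delta_\bt f_{m,r}}(\theta)|^2\ll M^2N^2.
\]
Since $\int_0^1|\widehat{\Delta_\bt\beta}|^2\le N$, there are $\gg\delta N^{s-1}$ vectors $\bt\in[-N,N]^{s-1}$ such that $\Phi(\bt,\theta_\bt)\gg\delta M^2N^2$ for some $\theta_\bt\in[0,1]$.

\emph{The frequencies are nearly rational.} Fix such a $\bt$, and let $\theta=\theta_\bt$. Then $\sum_{m,r}|\widehat{\Delta_\bt f_{m,r}}(\theta)|\gg\delta MX$. In other words,
\[
\sum_{(a,m)\in\Z^2}\Psi(a,m)\prod_{\ep\in\{0,1\}^{s-1}}f(a+m\,\ep\cdot\bt)\gg\delta MX,
\]
where $\Psi(a,m)=e(\theta a/m)\phi_m(a)$ on $[1,X]\times(M,2M]$, $\Psi=0$ elsewhere, and $\phi_m$ is $m$-periodic with $|\phi_m|\le1$.

Each of the $R=2^{s-1}$ factors involving $f$ is invariant under translation by the corresponding vector $(-\ep\cdot\bt,1)$. Call these vectors $v_1,\dots,v_R$. Translate $(a,m)$ by $\sum k_iv_i$ and average over $1\le k_i\le M$. Only $O(MX)$ base points contribute, so \eqref{box} and H\"older's inequality give
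\[
\E_{\bk^0,\bk^1}\sum_{a,m}\prod_{\ep\in\{0,1\}^R}\mathsf C^{|\ep|}\Psi\Big((a,m)+\sum_ik_i^{\ep_i}v_i\Big)\gg\delta^{2^R}MX.
\]
The terms with $k_i^0=k_i^1$ for some $i$ contribute $O(X)$, and may be discarded because $c$ is small. So we can fix $\bk^0,\bk^1,m$, with $k_i^0\ne k_i^1$ for all $i$, such that the sum over $a$ has size $\gg\delta^{2^R}X$. Put
\[
m_\ep=m+\sum_ik_i^{\ep_i}\in(M,2M],\qquad q=\prod_\ep m_\ep,\qquad q'=q\sum_\ep\frac{(-1)^{|\ep|}}{m_\ep}.
\]
The integer $q'$ is non-zero, because the $R$-th derivative of $1/t$ has constant sign for $t>0$. The sum over $a$ has the form $\sum_{a\in I}e(\theta aq'/q)\phi(a)$, where $I$ is an interval and $\phi$ is $q$-periodic with $|\phi|\le1$. Splitting into classes modulo $q$, we bound it by $q/\|q'\theta\|$, where $\|\cdot\|$ is the distance to the nearest integer. Thus
\[
\|q'\theta_\bt\|\le M^{O(1)}/X,\qquad1\le|q'|\le M^{O(1)}.
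\]

\emph{Conclusion.} It follows that the $\theta_\bt$ are covered by $M^{O(1)}$ intervals of length $1/X$. On each of these, $\Phi(\bt,\cdot)$ varies by $O(MN^2)$. Hence some $\theta_0$ satisfies $\sum_\bt\Phi(\bt,\theta_0)\ge M^{-O(1)}N^{s+1}$. On the other hand, for any $g$,
\[
\sum_\bt|\widehat{\Delta_\bt g}(\theta_0)|^2=\sum_he(h\theta_0)\|\Delta_hg\|_{U^{s-1}}^{2^{s-1}}\le\|g\|_{U^s}^{2^s}.
\]
By \eqref{restrict}, this gives $\sum_\bt\Phi(\bt,\theta_0)\ll M^2\|f\|_{U^s}^{2^s}$, and the claim follows.
\end{proof}

\begin{lemma}\label{mobius}
For each $s\ge2$ we have $\|\mu1_{[1,X]}\|_{U^s[X]}\ll X^{-c}$.
\end{lemma}

\begin{proof}
The case $s=2$ follows from \eqref{mu} and Parseval's identity. Assume the result for $s$, and take $f=\mu1_{[1,X]}$ in Lemma \ref{lower}. For some small $\kappa=\kappa(s)>0$ and large $X$, that lemma applies whenever $M\le X^{2\kappa}$. We have to save a power of $X$ in
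\[
X\|f\|_{U^{s+1}[X]}^{2^{s+1}}=\sum_{n\le X}\mu(n)\CD(n).
\]
With $U=X^{1-2\kappa}$ and $V=X^\kappa$, we use Vaughan's identity
\[
\mu=\mu_{\le U}+\mu_{\le V}+\mu_{>U}*(\mu_{>V}*1)-\alpha*1,\qquad\alpha=\mu_{\le U}*\mu_{\le V}.
\]
The first two terms contribute $O(U+V)$. In the third, the argument of $\mu_{>V}*1$ lies in $(X^\kappa,X^{2\kappa}]$, so Lemma \ref{lower} and the divisor bound give a power saving. It remains to bound
\begin{equation}\label{typeI}
\sum_{m\le X^{1-\kappa}}\alpha(m)\sum_{n\le X/m}\CD(mn).
\end{equation}

Let $S=2^{s+1}$ and $P=X^{\kappa/4S}$. Let $\nu(n)$ be the mean of $p1_{p|n}$ over the primes $P<p\le2P$. We claim that
\begin{equation}\label{nu}
\|(\nu-1)1_{[1,N]}\|_{U^{s+1}[N]}^S\ll P^{-1/2}\qquad(N\ge X^\kappa).
\end{equation}
The left side is the mean, over $S$-tuples of primes $(p_\ep)$, of
\[
N^{-s-2}\sum_{n,\bh}\prod_\ep\big(p_\ep1_{p_\ep|n+\ep\cdot\bh}-1\big)1_{[1,N]}(n+\ep\cdot\bh).
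\]
If some prime occurs exactly once, the sum over a complete period in $n$ vanishes, so this expression is $O(P^{2S}/N)$. Otherwise, suppose that $j$ distinct primes occur. Any two of the forms $n+\ep\cdot\bh$ are independent modulo $p$. So the product of the factors belonging to a prime that occurs $l\ge2$ times has mean absolute value $O(P^{l-2})$, and the expression is $O(P^{S-2j})$. Such tuples make up a proportion $O(P^{j-S}\log^SP)$ of all tuples. This proves \eqref{nu}.

By \eqref{nu} and Lemma \ref{dual}, inserting the weight $\nu(n)$ changes \eqref{typeI} by $O(X^{1-c})$. The resulting sum is
\[
\ll\log P\sum_{P<p\le2P}\Big|\sum_{n\le X/p}(\alpha*1)(n)\CD(pn)\Big|,
\]
and Lemma \ref{lower} gives a power saving again.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forms}]
Let $f=f_01_{[1,X]}$. Then $f(a)=\sum_{mn=a}g_m(n)$, where $g_m(n)=-\mu(n)(\log n)1_{Q<n\le X/m}$. By Lemma \ref{mobius} and partial summation, $\|g_m\|_{U^s[X/m]}\ll Q^{-c}\log X$. Substitute this decomposition at one vertex of the sum defining $\|f\|_{U^s}^{2^s}$, apply Lemma \ref{dual} with $B=(\log X)^C$, and sum over $m$. As $f_0$ is even, we obtain
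\begin{equation}\label{f0}
\|f_0\|_{U^s[X]}\ll(\log X)^CQ^{-c}.
\end{equation}

Only $|u|\ll HX$ contribute to our sum, and there each $\ell_i$ takes each value $O(HX)$ times. By H\"older's inequality and the moment bounds for $\tau$, the terms in which some $|f_i|$ exceeds $B$ contribute $\ll X^2(H\log X)^C/B$. With this error we may assume that $|f_i|\le B$ for $i\ge1$.

For $i\ge1$, choose $v_i\in\Z^2$ of size $H^{O(1)}$ such that $\ell_i(v_i)=0$ and $\ell_0(v_i)=m\ge1$ is independent of $i$. Translate $u$ by $\sum k_iv_i$ and average over $1\le k_i\le X$. At most $H^{O(1)}X^2$ base points $u$ contribute. Each contributes
\[
\E_\bk\,f_0\big(\ell_0(u)+m(k_1+\dots+k_s)\big)\prod_{i=1}^sB_i(\bk),
\]
where $|B_i|\le B$ and $B_i$ does not depend on $k_i$. Embed the $k_i$ in a cyclic group of order about $100sX$, absorbing their ranges into the $B_i$. Then \eqref{box} and \eqref{restrict} bound this average by $O(B^s\|f_0\|_{U^s[X]})$. Now use \eqref{f0}, and take $B$ to be a small power of $Q$.
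\end{proof}

\section{The Anatomy of Typical Integers}\label{anat}

Divide $(Y,\infty)$ into consecutive intervals of the form $(V,(1+\eta)V]$, which we call \emph{blocks}. Write $n\in\CM$ as $n=Np_1\cdots p_J$, where $N$ has no prime factor above $Y$ and the $p_i$ are primes exceeding $Y$.

\begin{lemma}\label{typical}
The following hold outside a set of negligible probability.
\begin{enumerate}
\item[(a)] $\omega(n/2)\le3KL_2$.
\item[(b)] $\log N\le K\CL^{0.85}$.
\item[(c)] $\rho(N)\ge\CL^{0.52K}$.
\item[(d)] Each of $(\CL^{0.8},\CL^{0.85}]$ and $(\CL^{0.95},\CL]$ contains at least $2K$ of the $\log p_i$.
\item[(e)] The $p_i$ lie in distinct blocks.
\item[(f)] $n\le x(1+\eta)^{-L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a)--(d) we use Markov's inequality and Lemma \ref{mult}. We take $\psi(n/2)$ to be, respectively,
\[
\rho(n),\qquad(N/2)^{1/\log Y},\qquad\rho(N)^{-1/10},\qquad2^{-\omega'(n)},
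\]
where $\omega'$ counts the prime factors in one of the two ranges in (d). Up to a factor $(Ck)^K$, the probabilities of failure are at most
\[
\CL^KL^{-2K},\qquad\exp(-K\CL^{0.05}),\qquad\CL^{K(0.052-0.8(1-2^{-1/10}))},\qquad\CL^{-K/40}.
\]
Each of these is at most $\CL^{-K/1000}$.

By Lemma \ref{Tlem}, (e) fails with probability
\[
\ll\frac{K^2}T\sum_{Y<p\le x}\ \sum_{p\le p'\le(1+\eta)p}T\Big(\frac x{pp'}\Big)\ll\eta L^5.
\]
Finally, suppose that (d) holds and (f) fails. Then $n=pn'$ with $n'\le x/Y$, and each $n'$ allows $O(\eta Lx/n')$ values of $p$. Lemma \ref{Tlem} gives $x\sum_{n'\le x}\rho(n')^k/n'\ll L^3T$, so this event has probability $O(\eta L^5)$.
\end{proof}

If $n$ satisfies (a)--(f), its \emph{cell} consists of all $Np_1'\cdots p_J'$, where $p_i'\equiv1\bmod4$ is a prime in the same block as $p_i$. Distinct cells are disjoint, $\rho$ is constant on each cell, and all cells lie in $\CM\cap[1,x]$ by (a) and (f). Let $\CG$ be their union. Its complement has negligible probability.

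Fix a cell $\CC$, with blocks $(V_i,(1+\eta)V_i]$. Conditionally on $n\in\CC$, the $p_i$ are independent and uniformly distributed among the admissible primes. Choose $\varpi_i\in Z(p_i)$ uniformly and independently, and put
\[
z=\varpi_1\cdots\varpi_J.
\]
We write $\PP_\CC$ and $\E_\CC$ for this probability space. If $\gamma\in Z(N)$ is also chosen uniformly, then, given $n$, the product $\gamma z$ is uniform on $Z(n)$.

For a set $S$ of indices, let $z_S=\prod_{i\in S}\varpi_i$ and $V_S=\prod_{i\in S}V_i$. By the prime number theorem, the $i$-th block contains at least $\eta^2V_i$ primes $1\bmod4$. So for every integer $m$,
\begin{equation}\label{dense}
V_S\le|z_S|^2\le2V_S,\qquad\PP_\CC(|z_S|^2=m)\le\eta^{-2\#S}/V_S.
\end{equation}

\section{Prime Representations in a Cell}\label{count}

We keep the cell $\CC$ fixed, and begin with an estimate of Bombieri--Vinogradov type. For odd squarefree $d$ put
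\[
E_d:=\max_{g\in G_d}\Big|\PP_\CC(z\text{ is invertible mod }d\text{ and has class }g)-\frac1{\#G_d}\Big|.
\]

\begin{lemma}\label{BV}
We have $\sum_{d\le Q^5}16^{\omega(d)}E_d\ll\exp(-\CL^{0.1})$.
\end{lemma}

\begin{proof}
Call a character of $G_q$ \emph{primitive} if it is non-trivial on $G_p$ for each $p|q$. Let $1_l(z)$ be the indicator of $\gcd(|z|^2,l)=1$. For $l\le Q^5$, \eqref{dense} gives $\PP_\CC(1_l(z)=0)\ll L\eta^{-2}/Y$, so the trivial characters make an acceptable contribution. Expanding in characters, we bound the rest by
\[
\ll L^{16}\max_{l\le Q^5}\sum_{1<q\le Q^5}q^{-3/4}\sum_{\xi\text{ primitive mod }q}|\E_\CC\,\xi(z)1_l(z)|.
\]
The expectation is a product over the $\varpi_i$. For $q\le R_0:=\exp(\CL^{0.2})$, its first factor is $O(\exp(-\CL^{0.3}))$ by \eqref{hecke}, which is more than enough.

Now consider $R<q\le2R$, with $R_0\le R\le Q^5$. For $V\ge R^{10}$ we have the large sieve inequality
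\begin{equation}\label{LS}
\sum_{R<q\le2R}\ \sum_{\xi\text{ primitive}}\Big|\sum_{|u|^2\le2V}a_u\xi(u)\Big|^2\ll V\sum_u|a_u|^2.
\end{equation}
This follows by duality: there are $O(R^3)$ characters, and for distinct $\xi,\xi'$ periodicity gives $\sum_u\xi\overline{\xi'}(u)\ll R^2\sqrt V$.

Let $j=\lceil20(\log R)/\CL^{0.95}\rceil\le K$. By (d), there are two disjoint sets $S$, each consisting of $j$ indices with $\log V_i\ge\CL^{0.95}/2$. Both have $V_S\ge R^{10}$. So \eqref{dense} and \eqref{LS} give
\[
\sum_q\sum_\xi|\E_\CC\,\xi(z_S)1_l(z_S)|^2\ll\eta^{-2j}\le R^{1/4}.
\]
By independence and Cauchy--Schwarz, this range of $q$ contributes $O(L^{16}R^{-1/2})$. Summing over dyadic $R$ completes the proof.
\end{proof}

\begin{prop}\label{cellcount}
Let $j\in\{0,1,2\}$, and let $\gamma_1,\dots,\gamma_j\in Z(N)$ be pairwise non-associate. Let $q\le\exp(L_2^{10})$ be odd and squarefree. Then
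\[
\E_\CC\,\chi^{(q)}(z)\prod_{i\le j}F(\gamma_iz)=\prod_p\beta_p+O(\eta),\qquad
\beta_p:=\E_{g\in(\Z[i]/p)^\times}\,\chi^{(\gcd(p,q))}(g)\prod_{i\le j}F_p(\gamma_ig).
\]
\end{prop}

\begin{proof}
Write $\chi=\chi^{(q)}$, and let $\ell_1,\dots,\ell_{2j}$ be the forms $\Re(\gamma_iz)$, $\Im(\gamma_iz)$.

\emph{Step 1: replacing $\Lambda$ by $\Lambda_Q$.} Write $z=wu$, where $w=z_S$ and $S$ consists of $K$ indices with $\log V_i\le\CL^{0.85}$. Put $W=V_S$, $U=V_{S^c}$ and $X=2\sqrt{NWU}$. By (a), (b) and (d),
\begin{equation}\label{sizes}
\eta^{-J}\le e^{3KL_2^5},\qquad W\ge e^{K\CL^{0.8}},\qquad NW\le e^{2K\CL^{0.85}}\le U.
\end{equation}
The error in the replacement is a sum of at most four terms $\E_\CC\,\chi(z)\Gamma(z)$, where $\Gamma=\prod_if_i\circ\ell_i$. Each $f_i$ is one of $\Lambda$, $\Lambda_Q$, $\Lambda-\Lambda_Q$, regarded as an even function and restricted to $0<|a|\le X$. The last of these occurs at least once. By Cauchy--Schwarz and \eqref{dense},
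\[
|\E_\CC\,\chi(z)\Gamma(z)|^2\le\frac{\eta^{-2J}}U\,\E_{w,w'}\Big|\sum_{u\in\Z[i]}\Gamma(wu)\Gamma(w'u)\Big|,
\]
where $w'$ is an independent copy of $w$.

If $|w|\ne|w'|$, the numbers $\gamma_iw$, $\gamma_iw'$ are primitive and pairwise non-associate. So no ratio of two of them is real or purely imaginary, and the $4j$ linear forms in $u$ are pairwise non-proportional. By Proposition \ref{forms}, the inner sum is $\ll U(NWL)^CQ^{-c}$.

The event $|w|=|w'|$ has probability at most $\eta^{-2K}/W$. Only $|u|^2\le8U$ contribute to the inner sum. In this disc, each of the forms $\ell_i(wu)$ takes each value $O(\sqrt{U/NW})$ times, since its coefficient vector is primitive and has length $\asymp\sqrt{NW}$. By H\"older's inequality and the moment bounds for $\tau$, the inner sum is $\ll UL^C$. Altogether, by \eqref{sizes},
\[
|\E_\CC\,\chi(z)\Gamma(z)|^2\ll\eta^{-4J}L^C\big((NW)^CQ^{-c}+W^{-1}\big)\ll\eta^2.
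\]

\emph{Step 2: replacing $z$ by a random residue.} Let $g$ be uniform in $(\Z[i]/p)^\times$, independently for each $p$. Expanding each $\Lambda_Q$ gives events of the form ``$d_i|\ell_i(z)$ for all $i$'', with squarefree $d_i\le Q$. Let $d$ be the least common multiple of the $d_i$.

A prime dividing the norm of a primitive Gaussian integer divides neither coordinate. So if $\gcd(d,N)>1$, the event is impossible for $z$, and likewise for $g$. Otherwise it is either impossible for both, or it says that $z$ is invertible modulo $d$ and lies in one particular class of $G_d$. To account for $\chi$, we split this class into at most $q^2$ classes modulo $\operatorname{lcm}(d,q)\le Q^5$. By Lemma \ref{BV}, replacing $z$ by $g$ costs $O(q^2L^4\exp(-\CL^{0.1}))=O(\eta)$.

\emph{Step 3: the local computation.} In terms of the Ramanujan sums $\fc_r$,
\[
\Lambda_Q(a)=\sum_{r\text{ squarefree}}\lambda_r\fc_r(a),\qquad\lambda_r=-\sum_{d\le Q,\ r|d}\frac{\mu(d)\log d}d.
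\]
Without the condition $d\le Q$, we would have $\lambda_r=\mu(r)/\varphi(r)$. From \eqref{mu},
\[
\sum_{l\le t,\ \gcd(l,r)=1}\mu(l)\ll t^{9/10}\prod_{p|r}(1-p^{-9/10})^{-1}\ll t^{9/10}r^{1/2}.
\]
Partial summation therefore gives $\lambda_r=\mu(r)/\varphi(r)+O(LQ^{-1/10})$ for $r\le Q$. Combining this with the trivial bound $\lambda_r\ll L^2/r$, we have for all $r$
\[
\lambda_r=\frac{\mu(r)}{\varphi(r)}+O(L^2Q^{-1/40}r^{-3/4}).
\]
If each $\lambda_r$ is replaced by $\mu(r)/\varphi(r)$, then $\E_g\,\chi(g)\prod_i\Lambda_Q(\ell_i(g))$ becomes $\prod_p\beta_p$, because
\[
1-\frac{\fc_p(a)}{p-1}=\frac p{p-1}1_{p\nmid a}.
\]
The error in doing so is
\[
\ll L^8Q^{-1/40}\prod_p\ \sum_{I\subset\{1,\dots,2j\}}p^{-3\#I/4}\Big|\E_g\,\chi^{(\gcd(p,q))}(g)\prod_{i\in I}\fc_p(\ell_i(g))\Big|.
\]
Let $\CR=\Re(\gamma_1\overline{\gamma_2})\Im(\gamma_1\overline{\gamma_2})$ if $j=2$, and $\CR=1$ otherwise, so that $0<|\CR|\le N^2$. If $p\nmid qN\CR$, each $\ell_i$ vanishes on a single class of $G_p$, and these classes are distinct. The expectation is then $O(1/p)$ for $\#I=1$ and $O(1)$ for $\#I\ge2$, so the Euler factor is $1+O(p^{-3/2})$. Every other Euler factor is at most $16p$. Hence the series converge absolutely, and the error is $\ll L^8Q^{-1/40}(qN)^C\ll\eta$.
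\end{proof}

\section{The Variance of $A(n)$}\label{var}

Put
\[
\FS(n):=\prod_{p\le y}\sigma_p(n),\qquad M_j(n):=\prod_{p\le y}m_p(j,n).
\]
Then $0\le\FS(n)\ll L_2^8$, and $M_j$ is constant on each cell.

\begin{prop}\label{variance}
Both $\E(\FS^k-M_k)$ and $\E\,1_\CG(A-\FS)^2$ are negligible.
\end{prop}

\begin{proof}
In this proof, $\approx$ means equality up to a negligible error. Fix a cell $\CC$ and let $1\le j\le k$. For $p\le y$ we have $\sigma_p(n)^j=m_p(j)$ if $p|N$, and otherwise
\[
\sigma_p(n)^j=m_p(j)+v_p\chi^{(p)}(z),\qquad|v_p|\le j\theta_pb_p^j.
\]
Multiplying out,
\[
\FS(n)^j=\sum_qa_q\chi^{(q)}(z),\qquad a_1=M_j,\qquad\sum_q|a_q|q^{1/\log y}\le L_2^{O(j)}.
\]
The terms with $q>\exp(L_2^{10})$ have $\sum|a_q|\ll\eta$. We may therefore apply Proposition \ref{cellcount} to this expansion term by term, with negligible error. In particular $\E_\CC\FS^j\approx M_j$. This proves the first assertion, because the complement of $\CG$ contributes negligibly.

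For the second, put $B(z)=\E_{\gamma\in Z(N)}F(\gamma z)$. Then $A(n)$ is the conditional expectation of $B$ given $n$, so
\begin{equation}\label{jensen}
\E_\CC(A-\FS)^2\le\E_\CC B^2-2\E_\CC B\FS+\E_\CC\FS^2.
\end{equation}
In Proposition \ref{cellcount}, when $p\nmid q$, we have $\beta_p=1+O(p^{-2})$ if $p\nmid N\CR$ and $\beta_p=1+O(1/p)$ otherwise. It follows that $\E_\CC B\ll L_2^C$, and that $\prod_{p>y}\beta_p=1+O(\eta L)$ whenever $q$ is $y$-smooth. For $p\nmid N$, the value $\sigma_p(N|g|^2)$ is the conditional expectation of $F_p(\gamma g)$ given $\chi^{(p)}(g)$. For $p|N$, both equal $b_p$. Hence
\[
\E_\CC B\FS\approx\E_\gamma\prod_{p\le y}\E_gF_p(\gamma g)\sigma_p(N|g|^2)=M_2.
\]

Next we expand $B^2$ as a mean over $\gamma,\gamma'\in Z(N)$. By (c), the associate pairs contribute at most
\[
\frac{L^2}{\rho(N)}\E_\CC B\ll K^2\CL^{2-0.52K}L_2^C.
\]
This is negligible because $K\ge4$. To the other pairs we apply Proposition \ref{cellcount} with $q=1$. For $p|N$ we have $\beta_p=m_p(2)$. For $p\nmid N$,
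\[
\beta_p=b_p^2\big(1-2\theta_p+\theta_p1_{\gamma=\gamma'\text{ in }G_p/\langle i\rangle}\big)=m_p(2)+b_p^2\theta_p^2\sum_{\xi_p}\xi_p(\gamma)\overline{\xi_p(\gamma')},
\]
where $\xi_p$ runs over the non-real characters of $G_p/\langle i\rangle$, a group of order $1/\theta_p$. These factors are non-negative for associate pairs as well, so we may restore those pairs for an upper bound. Multiplying out over $p\le y$ and using \eqref{jensen}, we find that, up to a negligible error,
\begin{equation}\label{charsum}
\E_\CC(A-\FS)^2\le L_2^C\sum_{q>1}\Big(\prod_{p|q}\theta_p^2\Big)\sum_{\xi=\prod_{p|q}\xi_p}\psi_\xi(n/2),\qquad\psi_\xi(n/2):=|\E_{\gamma\in Z(N)}\xi(\gamma)|^2.
\end{equation}
Here $q$ is odd, squarefree and $y$-smooth. The coefficients in \eqref{charsum} do not depend on the cell. Their sum is $\ll L_2^C$, even with the extra weight $q^{1/\log y}$. So it suffices to show that $\E\,\psi_\xi(n/2)$ is negligible when $q\le\exp(L_2^{10})$.

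The function $\psi_\xi$ is multiplicative, with values in $[0,1]$. If $p=|\varpi|^2\le Y$ and $p\nmid q$, then $\xi(\overline\varpi)=\overline{\xi(\varpi)}$, and so
\[
\psi_\xi(p)=\tfrac12+\tfrac12\Re\xi^2(\varpi).
\]
Since $\xi^2$ is non-trivial, \eqref{hecke} gives
\[
\sum_{\substack{\CL^{0.4}<\log p\le\CL^{0.8}\\p\equiv1\bmod4}}\frac{\psi_\xi(p)-1}p=-\frac1{10}\log\CL+O(1).
\]
By Lemma \ref{mult}, $\E\,\psi_\xi(n/2)\le(Ck)^K\CL^{-K/5}$, as required.
\end{proof}

\section{The Exceptional Part of $\CS_k$}\label{exc}

For large $k$, the trivial bound $R_2\le\rho$ suffices on sets of negligible probability. For bounded $k$ we need the following variant of the argument in \cite[Section 4]{Sab}.

\begin{lemma}\label{sieve}
For a fixed integer $j\ge1$ and fixed $t>0$, with constants depending on $j$ and $t$,
\[
\sum_{n\le x,\ n\in\CM}t^{\omega(n)}R_2(n)^{\underline j}\ll xL^{t2^{j-1}-2j-1}L_2^C.
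\]
\end{lemma}

\begin{proof}
Write $n=pm$, where $p$ is the largest prime factor of $n$. The number of $n\le x$ with $p\le x^{1/L_2}$ or $p|m$ is $O_B(xL^{-B})$ for every $B$. We may discard these $n$, by Cauchy--Schwarz and the moment bounds for $\tau$.

Let $p=|\varpi|^2$. If $n=a^2+b^2$, then $\varpi$ divides one of $a+ib$ and $b+ia$. So $j$ distinct representations counted by $R_2(n)$ give pairwise non-associate $\gamma_1,\dots,\gamma_j\in Z(m)$ such that $|\varpi|^2$ and all $|\Re(\gamma_i\varpi)|$, $|\Im(\gamma_i\varpi)|$ are prime.

Fix $m\le x^{1-1/L_2}$ and the $\gamma_i$, and sieve $\varpi$ in the disc $|\varpi|^2\le x/m$. Modulo a prime $l$ we remove $(2j+1+\chi_4(l))(l-1)+1$ of the $l^2$ classes, unless $l$ divides
\[
m\prod_{i<i'}\Re(\gamma_i\overline{\gamma_{i'}})\Im(\gamma_i\overline{\gamma_{i'}}).
\]
This is a non-zero integer of size $x^{O(1)}$, so omitting its prime factors costs a factor $L_2^C$. Since $\log(x/m)\ge L/L_2$, the Selberg sieve leaves $\ll(x/m)L^{-2j-1}L_2^C$ values of $\varpi$. It remains to note that
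\[
\sum_{m\le x,\ m\in\CM}\frac{(t2^j)^{\omega(m)}}m\ll L^{t2^{j-1}}.\qedhere
\]
\end{proof}

\begin{lemma}\label{exceptional}
If $\CE\subset\CM\cap[1,x]$ has negligible probability, then
\[
\sum_{n\in\CE}R_2(n)^{\underline k}\ll TL^{-2k-ck}.
\]
For $k\ge4$, the same holds with $R_2(n)^k$ in place of $R_2(n)^{\underline k}$.
\end{lemma}

\begin{proof}
Since $R_2\le\rho$, both sums are $\ll TL^{-ck^2}$. This suffices once $k$ exceeds an absolute constant, so assume that $k$ is bounded. Then $T\gg xL^{K-1}$. Put $\lambda=\rho(n)/L^2$.

By Lemma \ref{sieve} with $t=2^{-1/2}$, the integers with $\lambda<1$ contribute at most
\[
\sum_n\lambda^{-1/2}R_2(n)^{\underline k}\ll xL^{K/\sqrt2-2k}L_2^C\ll TL^{-2k-1/10},
\]
because $K\ge4$. For $\lambda\ge1$ we have $(R_2/\lambda)^{2k}\ll\sum_{j=1}^{2k}R_2^{\underline j}\lambda^{-j}$. Lemma \ref{sieve} with $t=2^{k-j}$ gives $\E R_2^{\underline j}\lambda^{-j}\ll L_2^C$. By Cauchy--Schwarz,
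\[
\sum_{n\in\CE,\ \lambda\ge1}R_2(n)^k=TL^{-2k}\,\E\,1_\CE1_{\lambda\ge1}(R_2/\lambda)^k\ll TL^{-2k}\PP(\CE)^{1/2}L_2^C.
\]
This proves the first claim. For the second, use $R_2^k\ll R_2^{\underline k}+R_2$ and $\sum_{n\le x}R_2(n)\ll x/L^2$, noting that $TL^{-2k}\gg x/L$ for $k\ge4$.
\end{proof}

\section{The Main Term}\label{main}

Let $\mathcal Z(s)=(1-2^{-s})\zeta(s)L(s,\chi_4)$. Then $D_k(s)=8^k2^{-s}\mathcal Z(s)^K\prod_{p>2}H_p(s)$, where
\[
H_p(s)=b_p^k(1-p^{-s})^K(1-\chi_4(p)p^{-s})^K\Big(\alpha_p+\frac{K(1+\chi_4(p))}{p^s-1}\Big).
\]
We have $1/2\le\alpha_p\le1$, and $b_p^k\alpha_p=1+O(k^2/p^2)$ for $p>k$. So the product converges absolutely for $\Re s>1/2$, and is positive at $s=1$.

\begin{lemma}\label{perron}
We have
\[
\sum_{n\le x,\ n\in\CM}h_k(n)=xP_k(L)+O(xe^{-L/(2L_2)}),\qquad xP_k(L)\ge C^{-k}T.
\]
\end{lemma}

\begin{proof}
For $t>0$ we have $t^{\omega(n)}\le\omega(n)!\,e^t\le ne^t$. Taking $t=2^{k/(1-1/L_2)}\ll K$ gives
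\[
h_k(n)\le x^{1-1/L_2}L_2^{CK}\qquad(n\le2x).
\]
Suppose that $\Re s\ge1-1/L_2$. Then $|H_p(s)|\le\exp(CK/p)$ for $p\le K^2$, and $H_p(s)=1+O(K^2p^{-2+2/L_2})$ for larger $p$. Hence $|D_k(s)|\le L_2^{CK}$ in the region of \eqref{littlewood}. Also $D_k(1+1/L)\le L^{CK}=x^{o(1)}$.

Apply Perron's formula on $\Re s=1+1/L$, truncated at height $x$, and move the contour to $\Re s=1-1/L_2$. The residue is $xP_k(L)$, and the total error is $\ll x^{1-1/L_2}L_2^{CK}L$. By \eqref{range}, this proves the first claim.

By convexity, $b_p^k\alpha_p\ge(b_p(1-\theta_p))^k$, and $b_p(1-\theta_p)=1+O(p^{-2})$ is positive. So $h_k(n)\ge C^{-k}\rho(n)^k$. The second claim follows, since $T\ge x/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
We remove two subsets from $\CG$. The first consists of the $n=a^2+b^2$ for which $a>0$ is either a proper prime power or at most $\sqrt x\exp(-KL_2^3)$. There are $O(x\exp(-KL_2^3))$ such $n$, and each has $\rho(n)^k\le\exp(3KL_2^2)$ by (a). So this set has negligible probability. The second consists of the $n$ with $|A(n)-\FS(n)|>L^{-c_0k^2}$. For a small enough constant $c_0>0$, it has negligible probability by Proposition \ref{variance}.

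Let $\CG'$ be the set that remains, and put $\lambda=\rho(n)/L^2$. For $n\in\CG'$,
\[
R_2(n)=2\lambda A(n)\big(1+O(L_2^3/\CL)\big),
\]
and $k/\lambda$ is negligible by (c). Therefore both $R_2(n)^{\underline k}$ and $R_2(n)^k$ equal
\[
(2\lambda)^k\Big(\FS(n)^k\big(1+O(L_2^4/\CL)\big)+O(L^{-ck^2})\Big).
\]
Sum this over $\CG'$. On the complement, use Lemma \ref{exceptional} and $\FS\ll L_2^8$. We obtain
\[
\CS_k=\frac{2^kT}{L^{2k}}\Big(\big(1+O(\CL^{-1/2})\big)\E\,\FS^k+O(L^{-ck})\Big).
\]
By \eqref{hk}, $h_k(n)=(2\rho(n))^kM_k(n)(1+O(\eta L^2))$ for $n\le x$. So Proposition \ref{variance} gives
\[
2^kT\,\E\,\FS^k=\sum_{n\le x,\ n\in\CM}h_k(n)+O(TL^{-ck^2}),
\]
and Lemma \ref{perron} yields the formula for $\CS_k$.

For $k\ge4$, the same argument applies to the sum of $R_2(n)^k$ over $n\in\CM$. Finally, $r_2(n)=2R_2(n)1_\CM(n)$ unless $n=2p^2$ or $n=4+p^2$. These integers contribute $O(3^k\sqrt x)$ to $\sum_{n\le x}r_2^k(n)$, which is acceptable.
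\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\kappa=K-1$ and $H(u)=u^KD_k(1+u)/(1+u)$. Then
\[
P_k(L)=\operatorname*{Res}_{u=0}e^{uL}H(u)u^{-K},\qquad\mathfrak C_k=H(0)/\kappa!.
\]
Let $s=1+u$ with $|u|\le c/k$. For $p\equiv3\bmod4$ we have $H_p'/H_p\ll Kp^{-3/2}$. For $p\equiv1\bmod4$,
\[
\frac{H_p'}{H_p}(s)=\frac{2K\log p}{p^s-1}\Big(1-\frac{p^s}{\alpha_p(p^s-1)+2K}\Big).
\]
The bracket is $1+O(p/K)$ for $p\le K$, and $O(K|p^{-s}|+k/p)$ for $p>K$. Summing over $p$, and using Cauchy's estimate on a disc of half the radius, we get
\begin{equation}\label{logder}
\frac{H'}H(0)=K\log K+O(K),\qquad\frac{H'}H(u)\ll Kk,\qquad\Big(\frac{H'}H\Big)'(u)\ll Kk^2.
\end{equation}

Since $Kk=o(L)$, there is a real $u_0\in[\kappa/2L,2\kappa/L]$ with $u_0(L+g)=\kappa$, where $g=(H'/H)(u_0)$. On the circle $u=u_0e^{i\vartheta}$, $|\vartheta|\le\pi$, we have by \eqref{logder}
\[
H(u)=H(u_0)e^{g(u-u_0)}\exp\big(O(\kappa\vartheta^2k^2/\CL^2)\big),\qquad|e^{u(L+g)}|\le e^{\kappa-c\kappa\vartheta^2}.
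\]
Integrating over this circle, and estimating the error by Stirling's formula, gives
\[
P_k(L)=H(u_0)e^{-gu_0}\frac{(L+g)^\kappa}{\kappa!}\big(1+O(k^2/\CL^2)\big).
\]
As $Kk^2\le L$, \eqref{logder} also gives $g=K\log K+O(K)$ and $H(u_0)e^{-gu_0}=H(0)e^{O(K^2/L)}$. Consequently
\[
P_k(L)=\mathfrak C_kL^{K-1}\exp\Big(\frac{K^2}L(\log K+O(1))\Big).
\]
Together with Theorem \ref{thm}, this is the first assertion. The exponent tends to zero exactly when $k4^k=o(L)$, which is the second.
\end{proof}

\end{document}
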